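\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\f}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\renewcommand{\l}{\lambda}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Local systems with reflection monodromy]
{Local systems with reflection monodromy and the hypergeometric system
of rank $p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
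\maketitle

\begin{abstract}
We study irreducible local systems on the complement of the singular locus
of the hypergeometric system $\cF_C^{p,m}$, assuming only that the monodromy
around the non-linear component is a reflection. We classify all of them for
$m=2$, and the primitive ones for all $p,m\ge2$. For $m\ge4$ every primitive
one of rank greater than one is hypergeometric, while for $m=3$ there is a
further family of rank $p^3-p^2$. For every $(p,m)$ we determine the largest
rank of a non-hypergeometric one.
\end{abstract}

\section{Introduction}
The generalized hypergeometric equation can be recognized from its monodromy.
By Levelt's theorem \cite[Theorem 3.5]{BH}, an irreducible local system on
$\C-\{0,1\}$, of any rank, is hypergeometric if its monodromy $M$ around $1$
is a \emph{reflection}, that is, $\rank(M-1)=1$.

Kaneko, Matsumoto and Ohara \cite{KMO1} studied an analogue of rank $9$ in two
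variables. It is the case $(p,m)=(3,2)$ of the system $\cF_C^{p,m}$ of
\cite{KMOT1},
\begin{equation}\label{eq:system}
\prod_{j=1}^p(x_k\partial_k+b_{jk}-1)F
=x_k\prod_{j=1}^p(x_1\partial_1+\dots+x_m\partial_m+a_j)F ,
\end{equation}
where $1\le k\le m$ and $b_{pk}=1$. For $p=2$ this is Lauricella's system
$F_C$. Its rank is $p^m$, and its singular locus consists of the coordinate
hyperplanes and an irreducible hypersurface $R(x)=0$. Let $X$ be the
complement. The main theorem of \cite{KMO1} (Theorem 5.1 there) gives the
circuit matrices for $(p,m)=(3,2)$, and the one around $R=0$ is a reflection.
Kaneko, Matsumoto, Ohara and Terasoma \cite{KMOT2} extend the formulas to all
$(p,m)$, deferring the reflection property to a later paper.

In the converse direction, Kato \cite{Kat}, Haraoka--Ueno \cite{HU} and
Haraoka--Kikukawa \cite{HK} treat Riemann's problem and rigidity for Appell's
systems, with the rank and the local types prescribed. Loeser and Sabbah
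\cite{LS} characterize hypergeometric modules on a torus by the Euler
characteristic, which involves singular strata of every codimension.

In this paper, we determine how far the conclusion of \cite{KMO1} follows from
the reflection property alone. We assume no differential equation, and we
prescribe neither the rank nor the other local monodromies. We call an
irreducible local system on $X$ \emph{hypergeometric} if it is the irreducible
quotient of a specialization of the above circuit matrices, up to powers of
the $x_k$; see \S\ref{sec:HG}. The literal analogue of Levelt's theorem turns
out to hold only for $(p,m)=(2,2)$, and we prove the following instead.

For $m=2$ we list all irreducible local systems with reflection monodromy
around $R=0$ in Theorem \ref{th:two}. In the case of \cite{KMO1}, they are
hypergeometric or are pulled back from the Hesse pencil, and the latter have
rank at most $3$. In Theorem \ref{th:bound} we show that the rank never
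exceeds $p^m$, and we find the largest rank of a non-hypergeometric one. It is
exactly $p^m-p^{m-1}$ for $m\ge3$.

Our main result, Theorem \ref{th:main}, lists the primitive ones for all
$(p,m)$. Apart from hypergeometric ones and those of rank one, there are
exactly three families. They come from the Hesse pencil for $(p,m)=(3,2)$,
from Steiner's surface for $(p,m)=(2,3)$, and from a construction of rank
$p^3-p^2$ for $m=3$ and every $p$ (Theorem \ref{th:three}). We do not list
the imprimitive ones of rank at most $p^m-p^{m-1}$ when $m\ge3$.

As in \cite{HU} and \cite{HK}, we extract the matrices from relations in the
fundamental group. The restriction argument in Proposition \ref{prop:model} is
that of \cite{M} and \cite{KMO1}. The construction in \S\ref{sec:three} is a
variant of Katz's middle convolution \cite{Kz}.

\section{Fundamental group of the complement of the singular locus}
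Let $p,m\ge2$, $\w=\exp(2\pi\sqrt{-1}/p)$, $[m]=\{1,\dots,m\}$ and
$x_k=z_k^p$. We set
$$
R(x)=\prod_{n\in(\Z/p\Z)^m}(1-\w^{n_1}z_1-\dots-\w^{n_m}z_m)
$$
and $X=X_m=\{x\in\C^m\mid x_1\cdots x_mR(x)\ne0\}$. Let $Z$ be the inverse
image of $X$ in the $z$-space. Take a base point with $z_k>0$ and
$\sum z_k<1$, and put $G=\pi_1(X)$. The loop $\rho_k$ $(k\in[m])$ rotates
$x_k$ once. The loop $\rho_0$ runs along a real segment to $\sum z_k=1$ and
encircles it; in \cite{KMO1} it is called $\rho_3$. For $n\in\Z^m$ put
$\rho^n=\prod\rho_k^{n_k}$ and $\sigma_n=\rho^n\rho_0\rho^{-n}$.

\begin{fact}\label{fact:pi1}
\begin{enumerate}
\item {\rm\cite[\S2]{KMOT2}} The group $G$ is generated by
$\rho_0,\dots,\rho_m$, and $\rho_k\rho_l=\rho_l\rho_k$,
$(\rho_0\rho_k)^p=(\rho_k\rho_0)^p$ for $k,l\in[m]$. The loop $\rho_0$ of
$X_{m-1}$, placed in a hyperplane $x_m=\varepsilon$, is
$(\rho_0\rho_m)^p\rho_m^{-p}$.
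\item {\rm\cite[Theorem 1.1]{T}} If $p=2$ and the set of entries of $n$ is
$\{1,0,-1\}$, then $\sigma_n$ commutes with $\sigma_0$.
\end{enumerate}
\end{fact}

All relations that we use remain valid when words are read backwards. So the
order of composition of loops is immaterial, and we identify local systems
with representations. We set
$$
\cN=\{n\in\Z^m\mid n_k>0>n_l\text{ and }n_k-n_l<p\text{ for some }k,l\}.
$$
For $(p,m)=(3,2)$, compare the next proposition with the presentation in
\cite{KMO2}.

\begin{proposition}\label{prop:node}
If $n\in\cN$ then $\sigma_n$ commutes with $\sigma_0$.
\end{proposition}
\begin{proof}
We may assume that $(n_1,n_2)=\nu=(a,-b)$ with $a,b>0$ and $a+b<p$. We work in
the universal covering of the torus, with coordinates $|z_k|$ and
$\theta_k=\arg z_k\in\R$. The region $\D=\{\sum|z_k|<1\}$ is contractible. Its
closure meets the divisor $R=0$ only where $\sum|z_k|=1$ and
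$\theta\in\frac{2\pi}p\Z^m$, and $\sigma_n$ is the meridian at
$\theta=2\pi n/p$ reached from $\D$.

Let $m=2$. For $\xi_1,\xi_2>0$ with $\xi_1+\xi_2<\pi$, fix $|z_1|,|z_2|$ by
$|z_1|e^{\sqrt{-1}\xi_1}+|z_2|e^{-\sqrt{-1}\xi_2}=1$. The divisor meets the
corresponding $\theta$-plane exactly at the points
$$Q_n^\pm=2\pi n/p\pm(\xi_1,-\xi_2)\qquad(n\in\Z^2).$$
Take $(\xi_1,\xi_2)=\frac\pi p(as+\varepsilon s(1-s),bs)$ for $0<s<1$, with
$\varepsilon>0$ small, and put $\ell(\theta)=b\theta_1+a\theta_2$. The number
$\delta=b\xi_1-a\xi_2$ is small and positive, and
$\ell(Q_n^\pm)\in\pm\delta+\frac{2\pi}p\Z$. Hence the open segment from $Q_0^+$
to $Q_\nu^-$, on which $|\ell|<\delta$, avoids the divisor, and its ends are
smooth points of the divisor.

As $s\to1$, the segment shrinks to a point where exactly two branches cross
transversally. So the meridians at its ends, joined along it, commute. As
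$s\to0$, it tends to the segment $[0,2\pi\nu/p]$ in $\partial\D$. Therefore
$\sigma_0$ commutes with $g\sigma_\nu g^{-1}$, where $g$ is a word in the
$\sigma_{\nu'}$ for the lattice points $\nu'$ strictly between $0$ and $\nu$.
By induction on $a+b$, the element $g$ commutes with $\sigma_0$. Hence so does
$\sigma_\nu$.

For $m\ge3$, fix $1\gg|z_3|\gg\dots\gg|z_m|>0$ and let
$(\theta_3,\dots,\theta_m)$ range over the contractible space $\R^{m-2}$. In
the compact part of the picture used above, each branch is replaced by
$p^{m-2}$ disjoint parallel branches in a thin tube. Replace the cyclic group
generated by $\sigma_\nu$ by the group $F_\nu$ of loops in a small disc
transversal to the tube, with these branches removed. It contains
$\sigma_{(\nu,n')}$ for every $n'\in\Z^{m-2}$. Near the crossing, the
complement is a product of two such punctured discs. The same induction shows
that $F_0$ and $F_\nu$ commute.
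\end{proof}

The proof also shows that for $m=2$ the singular points of $R=0$ in the torus
are nodes, with pairs of meridians conjugate to $(\sigma_0,\sigma_\nu)$,
$\nu\in\cN$.

In homogeneous coordinates with $z_0=-1$, the space $Z$ is the complement in
$\mathbb P^m$ of the hyperplanes $z_k=0$ and $\sum_{k=0}^m\w^{n_k}z_k=0$. It is
symmetric in $z_0,\dots,z_m$. So we may put any $z_k=0$ at infinity, and we
call such a choice a \emph{chart}. Let $\tau\in G$ be the inverse of a meridian
of the hyperplane at infinity of $X$.

For $\emptyset\ne I\subsetneq\{0,\dots,m\}$, the subspace
$$P_I=\Big\{\sum_{k\in I}z_k=\sum_{k\notin I}z_k=0\Big\}$$
lies in exactly $p$ of the hyperplanes $\sum\w^{n_k}z_k=0$. An \emph{$I$-pair}
is a pair of meridians of two different ones of these, lying in a small ball
around a general point of $P_I$ and joined to the base point by a common path.

\begin{lemma}\label{lem:res}
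Let $I\subsetneq[m]$, $|I|\ge2$, and let $X_I$ be the space $X_{|I|}$ with
coordinates $x_k$ $(k\in I)$. There is a homomorphism $\pi_1(X_I)\to G$ with
$\rho_0\mapsto\rho_0$ and $\rho_k\mapsto\rho_k$. The element $\tau^p$ of
$\pi_1(X_I)$ becomes central in its image. Up to conjugation, the $I$-pairs of
$X$ are the images of the $\{0\}$-pairs of $X_I$.
\end{lemma}
\begin{proof}
Put $w=1-\sum_{k\in[m]-I}z_k$. Take a point with $w=0$, with $z_k=0$ for
$k\in I$, and with $z_k>0$ for $k\in[m]-I$. By the triangle inequality, $X$ is
there locally the product of a ball and the cone
$$
C=\Big\{(w,(x_k)_{k\in I})\ \Big|\ \prod_{k\in I}x_k\cdot
\prod_n\Big(w-\sum_{k\in I}\w^{n_k}z_k\Big)\ne0\Big\}.
$$
The inclusion $X_I=\{w=1\}\subset C$ gives the homomorphism. An orbit of the
circle action $(w,x)\mapsto(cw,c^px)$ is central in $\pi_1(C)$. For $x$ large
and general, the orbit of $(1,x)$ is homotopic to $c\mapsto(1,c^px)$, which
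is $\tau^p$. Finally, $C-\{w=0\}\simeq X_I\times\C^\times$, and $P_I$ is the
cone over the subspace $P_{\{0\}}$ of $X_I$. Since loops can be moved off
$w=0$, the last assertion follows.
\end{proof}

\section{Reflection representations}
A \emph{reflection representation} is a finite-dimensional representation $V$
of $G$, $\rho_k\mapsto M_k$, such that
$$M_0=1-v\phi,\qquad 0\ne v\in V,\quad 0\ne\phi\in V^*,$$
and such that $v$ generates $V$. The last condition is automatic for
irreducible $V$. All meridians of $R=0$ are conjugate, so the notion does not
depend on the chart. A \emph{twist} multiplies $M_1,\dots,M_m$ by non-zero
constants.

Let $\cR=\C[t_1^{\pm1},\dots,t_m^{\pm1}]$ act by $t_k=M_k$. The space $\cR v$
is stable under $M_0$, so it is $V$. We set
$$\f(g)=\phi(gv)\ \ (g\in\cR),\qquad \f(n)=\f(t^n)\ \ (n\in\Z^m),$$
and $\l=\det M_0=1-\phi(v)$. A subrepresentation on which $\phi\ne0$ contains
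$v$. Hence $V$ has the unique irreducible quotient
$$V_\f=\cR/\{g\mid\f(g\cR)=0\},\qquad M_0g=g-\f(g).$$
Thus our task is to find all possible $\f$. Let $e_k$ be the $k$-th unit
vector.

\begin{lemma}\label{lem:axis}
For $k\in[m]$ we have $(M_0M_k)^pv=\mu_kv$ with $\mu_k\ne0$. There is a
polynomial $f_k(T)=T^p+d_{k1}T^{p-1}+\dots+d_{kp}$ such that $f_k(M_k)=0$,
$\mu_k=-\l d_{kp}$ and
\begin{equation}\label{eq:axis}
1+\sum_{j\ge1}\f(je_k)T^{-j}=\frac{T^p-\mu_k}{f_k(T)}.
\end{equation}
The quotient of $f_k$ by the minimal polynomial of $M_k$ has no multiple root.
\end{lemma}
\begin{proof}
The matrix $(M_0M_k)^p$ commutes with $M_0$ and $M_k$. So it is a scalar
$\mu_k$ on $W=\C[t_k]v$. Let $g$ and $g'$ be the characteristic polynomials of
$M_0M_k$ and $M_k$ on $W$. The vector $v$ is cyclic for both. Hence $g$ divides
$T^p-\mu_k$, and $g'$ is the minimal polynomial of $M_k$ on $V$. Moreover
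\begin{equation}\label{eq:det}
\frac{g(T)}{g'(T)}=1+\phi\big(M_k(T-M_k)^{-1}v\big)
=1+\sum_{j\ge1}\f(je_k)T^{-j},
\end{equation}
and $g(0)/g'(0)=\l$. Put $f_k=g'\cdot(T^p-\mu_k)/g$.
\end{proof}

Thus $V$ is a quotient of $A=\bigotimes_kA_k$, where
$A_k=\C[t_k^{\pm1}]/(f_k)$. For $0<i<p$ put
$$u_{ki}(T)=T^i+d_{k1}T^{i-1}+\dots+d_{k,i-1}T,\qquad u'_{ki}=u_{ki}+d_{ki}.$$
The elements $1$ and $u_{ki}(t_k)$ form a basis of $A_k$, and in $A_k$ we have
$$u'_{ki}(t_k)=-d_{k,i+1}t_k^{-1}-\dots-d_{kp}t_k^{i-p}.$$
Multiplying \eqref{eq:axis} by $f_k$ and comparing coefficients, we get
\begin{equation}\label{eq:u}
\f(u_{ki}(t_k))=-d_{ki},\qquad \f(u'_{ki}(t_k))=-\l d_{ki}.
\end{equation}
By a \emph{binomial} we mean a polynomial $T^p-c$.

Let $\Lambda$ be the group of $n\in\Z^m$ such that $t^n$ acts on $V$ as a
scalar. Define $\psi(n)=\f(n)$ for $n\notin\Lambda$ and $\psi(n)=0$ for
$n\in\Lambda$. The zero set of $\psi$ is stable under $\Lambda$. If $\sigma_n$
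commutes with $\sigma_0$, then
$\f(n)\,v\phi t^{-n}=\f(-n)\,t^nv\phi$, so that $\f(n)=0$ or $t^nv\in\C v$. In
both cases $\psi(n)=0$. In particular, $\psi$ vanishes on $\cN$.

\begin{lemma}\label{lem:window}
If $\psi$ vanishes at $p$ consecutive points of a line $n+\Z e_k$, then it
vanishes on the whole line. If in addition the line meets $\Lambda$, then
$pe_k\in\Lambda$.
\end{lemma}
\begin{proof}
Suppose that $\f$ itself vanishes at the $p$ points. Then it vanishes on the
line, since $f_k(t_k)=0$. If the line meets $\Lambda$, then $\f=0$ on $\Z e_k$,
and $f_k$ is a binomial by \eqref{eq:axis}.

Otherwise $\l\ne1$, and after a translation by $\Lambda$ the points are $je_k$
with $l-p<j\le l$, where $0\le l<p$. If only $0$ among them is in $\Lambda$,
the two formulas \eqref{eq:u} give $d_{ki}=0$ for $0<i\le l$ and for $l<i<p$,
respectively. Then $pe_k\in\Lambda$ and we are done. In the remaining case
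$\Lambda\cap\Z e_k=d\Z e_k$ with $0<d<p$, so $\psi=0$ on the line. If
$t_k^d=c$, then \eqref{eq:axis} equals $(T^d-\l c)/(T^d-c)$. Hence $T^d-\l c$
divides $T^p-\mu_k$, and $d\mid p$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $\nu\in\Lambda$ satisfy $(\nu_1,\nu_2)=(a,-b)$ with $a,b>0$ and $a+b<p$.
Then $\psi(n)=0$ unless $a\mid n_1$ and $b\mid n_2$. Moreover,
$pe_k\in\Lambda$ for $k\ge3$.
\end{lemma}
\begin{proof}
If $b\nmid n_2$, we may assume that $n_2=-j$ with $0<j<b$. Then $n\in\cN$ for
$0<n_1<p-j$, and $n-\nu\in\cN$ for $-j\le n_1\le0$. So Lemma \ref{lem:window}
applies. The case $a\nmid n_1$ is symmetric. For $k\ge3$ we have
$\nu+\Z e_k\subset\cN$, and Lemma \ref{lem:window} applies again.
\end{proof}

\section{Hypergeometric representations}\label{sec:HG}
Let $f_0,\dots,f_m$ be monic polynomials of degree $p$ with non-zero constant
terms, and define $A$ as above. Let $r_k$ be the linear form on $A_k$ with
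$$r_k(t_k^j)=0\ \ (0<j<p),\qquad r_k(t_k^p)=1,\qquad r_k(1)=-1/f_k(0).$$
The value $r_k(g)$ is the sum of the residues of $g\,dT/(Tf_k)$ at the roots of
$f_k$, and the pairing $r_k(gg')$ is non-degenerate. For $h\in A$ we set
$$\f_h(g)=(r_1\otimes\dots\otimes r_m)(gh).$$
We call $\f$ and $V_\f$ \emph{hypergeometric} if $\f=\f_h$ with
$h=f_0(t_1\cdots t_m)$ for some $f_0,\dots,f_m$. Twists preserve this property.

For $0<a,b<p$ and $0\le i,j\le p$, we have
\begin{equation}\label{eq:supp}
r_k(t_k^{a+i})\,r_l(t_l^{j-b})\ne0\ \Longrightarrow\ i\ge p-a,\ j\le b .
\end{equation}
Hence, if $h=\sum_{j=0}^pc_j(t_1\cdots t_m)^{p-j}$, then $\f_h$ vanishes on
$\cN$ and
\begin{equation}\label{eq:coef}
\f_h(j,j-p,\dots,j-p)=c_j\prod_{k\ge2}r_k(1)\qquad(0<j<p).
\end{equation}
For $m\ge3$ we also get $\f_h(1,1-p,0,\dots,0)=0$.

\begin{proposition}\label{prop:model}
Let $h=f_0(t_1\cdots t_m)$.
\begin{enumerate}
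\item The operators $M_k=t_k$ and $M_0g=g-\f_h(g)$ define a representation of
$G$ on $A$, in which $\tau$ has the characteristic polynomial $f_0^{p^{m-1}}$.
\item If $\f_h\ne0$, then $\tau$ makes $A$ a free $\C[T]/(f_0)$-module. In
another chart, the polynomial attached to $z_0=0$ by Lemma \ref{lem:axis} is
the reciprocal polynomial of $f_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The assertions are Zariski closed conditions on $f_0,\dots,f_m$ and are
stable under twists. So let the parameters of \eqref{eq:system} be general, and
let $f_0$ and $f_k$ have the roots $\exp(-2\pi\sqrt{-1}a_j)$ and
$\exp(-2\pi\sqrt{-1}b_{jk})$. By \cite[\S\S4--5]{KMOT1}, the solutions form a
local system of rank $p^m$ on $X$. It has a basis of power series multiplied by
$\prod_kx_k^{1-b_{j_kk}}$, in which $M_1,\dots,M_m$ are diagonal. We index it
by the tuples $\eta=(\eta_1,\dots,\eta_m)$ of eigenvalues.

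In the coordinates $z$, the symbols of \eqref{eq:system} are
$\xi_k^p-(\sum z_j\xi_j)^p$ up to units. At a general point of the conormal
bundle of $\sum z_j=1$, they generate the same ideal as the
$\xi_k-\sum z_j\xi_j$, and this ideal is reduced. So the multiplicity there is
at most one. By Kashiwara's index theorem \cite[Chapter 6]{Kas}, the number of
independent holomorphic solutions at a general point of a hypersurface is at
least the rank minus this multiplicity. Hence $M_0=1-v\phi$ for some $v,\phi$.

We show by induction on $m\ge1$ that the diagonal entries of $v\phi$ are
\begin{equation}\label{eq:weight}
\frac{f_0(\eta_1\cdots\eta_m)}{\prod_k\eta_kf_k'(\eta_k)} .
\end{equation}
For $m=1$ this follows from \eqref{eq:det} with $g=f_0$ and $g'=f_1$. Let
$m\ge2$ and $N=(M_0M_m)^pM_m^{-p}$. The matrix $1-N$ commutes with $M_m$ and is
a linear combination of the $M_m^iv\phi M_m^{-j}$. So its diagonal entries are
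those of $v\phi$ times a function of $\eta_m$. On the other hand, remove the
power of $x_m$ from the solutions with a given $\eta_m$ and put $x_m=0$. We get
the solutions of the system in $m-1$ variables with $f_0$ replaced by
$\eta_m^{-p}f_0(\eta_mT)$, and by Fact \ref{fact:pi1} its matrix $M_0$ is a
block of $N$. Therefore the ratio of a diagonal entry of $v\phi$ to
\eqref{eq:weight} is non-zero and depends only on $\eta_m$. By symmetry it is a
constant $c$. Thus $v$ generates, and $\f=c\f_h$. On $A_1$ the form $\f_h$ is
$g\mapsto r_1((t_1^p-\mu)g)$ for some $\mu$. So \eqref{eq:axis} reads
$(1-c)f_1+c(T^p-\mu)=T^p-\mu_1$, which forces $c=1$.

A line through the origin close to the $x_1$-axis meets $R=0$ only near
$x_1=1$. Hence $\tau$ acts as a conjugate of $N'M_1\cdots M_m$, where $N'$ comes
from the loop $\rho_0$ of $X_1$. On the block with given $\eta_2,\dots,\eta_m$,
the eigenvalues of $N'M_1$ are the roots of $f_0(\eta_2\cdots\eta_mT)$. This
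proves (1).

(2) Apply Lemma \ref{lem:axis} to $A$ in another chart. Since $\dim A=p^m$, the
space $A$ is the full tensor product for that chart as well. Now compare the
characteristic polynomials of $\tau$.
\end{proof}

\begin{remark}
For $(p,m)=(3,2)$, the numbers \eqref{eq:weight}, divided by the one at
$\eta=(1,1)$, are the entries $h_{jk}$ in \cite[Theorem 5.1]{KMO1}.
\end{remark}

\begin{lemma}\label{lem:linear}
A linear form on $A$ which vanishes at $t^n$ whenever $n\in\cN$ or some $n_k=0$
is $\f_h$ with $h=\sum_{0<j<p}c_j(t_1\cdots t_m)^{p-j}$.
\end{lemma}
\begin{proof}
The form is determined by its values at the products $\prod_ku_{ki_k}(t_k)$.
Replacing a factor $u$ by $u'$ does not change the value. If $i_k<i_l$, replace
the $l$-th factor. The product becomes a combination of $t^n$ with
$0<n_k\le i_k$ and $i_l-p\le n_l<0$, and these $n$ lie in $\cN$. So only the
$p-1$ products with $i_1=\dots=i_m$ contribute. The stated forms have the
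required property, and they span a space of dimension $p-1$ by \eqref{eq:coef}.
\end{proof}

We return to a reflection representation $V$. We say that $I$ is \emph{linked}
if some $I$-pair acts by reflections $1-v'\phi'$ and $1-v''\phi''$ with
$\phi'(v'')\ne0$. This property is independent of the chart, and it is shared
by $I$ and its complement in $\{0,\dots,m\}$. A \emph{critical set} is a
minimal linked set among those with $2\le|I|\le m-1$.

For $\emptyset\ne I\subset[m]$ put $A_I=\bigotimes_{k\in I}A_k$,
$t_I=\prod_{k\in I}t_k$, $\f|_I=\f|_{A_I}$ and
$$h_I=t_I^p-\l\prod_{k\in I}(-d_{kp}).$$
Then $\f_{h_I}|_J=\f_{h_J}$ for $J\subset I$, and
$\f|_{\{k\}}=\f_{h_{\{k\}}}$ by Lemma \ref{lem:axis}.

\begin{lemma}\label{lem:linked}
Suppose that $\f=0$ on $\cN$. Let $I\subset[m]$, $|I|\ge2$, and suppose that no
$J\subsetneq I$ with $|J|\ge2$ is linked. Then $\f|_I=\f_{f_I(t_I)}$ for a monic
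polynomial $f_I$ of degree $p$ with the same constant term as $h_I$. If
$I\ne[m]$, then $I$ is linked if and only if $f_I$ is not a binomial.
\end{lemma}
\begin{proof}
By induction, $\f|_J=\f_{h_J}$ for all $J\subsetneq I$. Lemma \ref{lem:linear},
applied to $\f|_I-\f_{h_I}$, gives the first assertion.

In any reflection representation, $\{k\}$ is linked if and only if $f_k$ is not
a binomial. Indeed, the local fundamental group of $Z$ at $P_{\{k\}}$ is
generated by $\rho_k^p$ and the $\sigma_{je_k}$. By \eqref{eq:u}, $f_k$ is a
binomial exactly when $\f(je_k)=0$ for $0<j<p$. In that case $M_k^p$ is scalar
and these generators act by commuting matrices.

Now let $I\ne[m]$. If $\f|_I=0$, then $I$ is not linked by Lemma \ref{lem:res},
and $f_I$ is a binomial by \eqref{eq:coef}. Otherwise $A_I\to A_Iv$ is a
surjection of reflection representations of $\pi_1(X_I)$. By Lemma
\ref{lem:res}, $I$ is linked for $V$ if and only if $\{0\}$ is linked for
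$A_I$. We conclude by Proposition \ref{prop:model} (2).
\end{proof}

\begin{proposition}\label{prop:critical}
Suppose that $\f=0$ on $\cN$. If $[m]$ contains no critical set, then $\f$ is
hypergeometric. For a critical set $I\subset[m]$ the following hold.
\begin{enumerate}
\item For some $c\ne0$, the polynomial $q_I=f_I/\gcd(f_I,T^p-c)$ is
non-constant and has no multiple root, and its roots $\g$ satisfy {\rm(2)}
and {\rm(3)}.
\item The kernel $K_\g$ of $t_I-\g$ on $A_I$ has dimension $p^{|I|-1}$ and
annihilates $V$.
\item If $I=\{k,l\}$, then $f_l(T)$ is proportional to $T^pf_k(\g/T)$. If
$|I|\ge3$, then $f_k$ is a binomial for every $k\in I$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion is Lemma \ref{lem:linked} for $I=[m]$. Let $I$ be critical
and consider $\tau\in\pi_1(X_I)$. By Lemma \ref{lem:res}, $\tau^p$ is a scalar
$c$ on $A_Iv$. So the minimal polynomial of $\tau$ there divides
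$\gcd(f_I,T^p-c)$. The polynomials of Lemma \ref{lem:axis} are the same for
$A_I$ and for its quotient $A_Iv$. By that lemma in another chart, $q_I$ has no
multiple root. It is non-constant because $f_I$ is not a binomial.

Let $\mathfrak a$ be the kernel of $A_I\to A_Iv$. It annihilates $V$. Since
$M_0=1$ on $\mathfrak a$, the loop $\tau$ acts on it as $t_I$. The image of
$(f_I/(T-\g))(\tau)$ on $A_I$ lies in $\mathfrak a$ and is killed by $\tau-\g$.
So it lies in $K_\g$. Its dimension is $p^{|I|-1}$ by freeness. On the other
hand, for $J=I-\{k\}$ the cokernel of $t_I-\g$ is $A_J/(f_k(\g/t_J))$, of
dimension at most $p^{|I|-1}$. This proves (2) and shows that $f_k(\g/t_J)=0$
in $A_J$. Now (3) is immediate if $|J|=1$, and follows from \eqref{eq:coef} if
$|J|\ge2$.
\end{proof}

\section{Induced representations and the bound for the rank}
Let $p\Z^m\subset L\subset\Z^m$ be a subgroup. Let $X_L$ be the quotient of $Z$
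by $L/p\Z^m$, and put
$$R_L=\prod_{n\in L/p\Z^m}(1-\w^{n_1}z_1-\dots-\w^{n_m}z_m).$$
For $c\notin\Z$, the character of $\pi_1(X_L)$ given by $R_L^c$ induces a
reflection representation of $G$ with $\f=1-\l$ on $L$ and $\f=0$ elsewhere. We
call it \emph{monomial}.

In each of the following cases, direct expansion gives $R_L=w^d-y$.
{\small
$$
\begin{array}{c|c|c|c|c|c}
 & & L & d & y & w\\ \hline
\text{(a)}& m=2,\ 3\mid p&\frac p3\Z^2&3&27z_1^3z_2^3&1-z_1^3-z_2^3\\[1mm]
\text{(b)}& m=2,\ 4\mid p&\frac p4\Z\times\frac p2\Z&2&16z_1^4z_2^2
 &(1-z_2^2)^2-z_1^4\\[1mm]
\text{(c)}& m=2,\ 4\mid p&\Z(\frac p4,\frac p4)+\Z(\frac p2,0)&2&16z_1^2z_2^2
 &1-(z_1^2-z_2^2)^2\\[1mm]
\text{(d)}& m=3,\ p=2&\Z^3&2&64x_1x_2x_3&2+2\sum x_k^2-(1+\sum x_k)^2\\[1mm]
\text{(e)}& m\ge3&p\Z^m+\Z(e_1+e_2)&p&(z_1+z_2)^p&1-z_3-\dots-z_m
\end{array}
$$}%
Rows (a) and (d) are the Hesse pencil and Steiner's surface; these equations
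appear in \cite{KMO1} and \cite{KMOT1}.

The fundamental group of $\{(y,w)\mid y(w^d-y)\ne0\}$ is
$\langle\sigma,s\mid(\sigma s)^d=(s\sigma)^d\rangle$, where $s$ and $\sigma$
encircle $y=0$ and $y=1$ in the line $w=1$. Let $g,g'$ be coprime monic
polynomials of the same positive degree with non-zero constant terms, such that
$g$ divides some $T^d-\mu$. Their companion matrices define an irreducible
representation $U$ of this group. In it, $\sigma s$ and $s$ have the
characteristic polynomials $g$ and $g'$, and $\sigma=1-v\phi$ is a reflection
\cite[\S3]{BH}. By \eqref{eq:det}, the numbers $\vartheta(j)=\phi(s^jv)$ are
determined by
\begin{equation}\label{eq:theta}
1+\sum_{j\ge1}\vartheta(j)T^{-j}=g(T)/g'(T).
\end{equation}

We pull $U$ back to $X_L$ by $(y,w)$ and induce it to $G$. In case (e) we
require that $g'$ divide $T^p-1$, so that the pull back extends over
$z_1+z_2=0$, and we take a base point with $z_1>z_2$. The loop $\rho_0$ maps to
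$\sigma$, since $0<y<w^d$ along the real segment. For $n\notin L$ the loop
$\sigma_n$ maps to $1$. For $n\in L$ the loop $\rho^n$ maps to $s^{\kappa(n)}$,
where $\kappa(n)$ is the winding number of $y$. So we obtain a reflection
representation with
$$\f(n)=\vartheta(\kappa(n))\ \ (n\in L),\qquad \f(n)=0\ \ (n\notin L).$$
It is irreducible, since $\phi$ vanishes on no non-zero subrepresentation. We
say that it is of \emph{type} (a), \dots, (e).

\begin{theorem}\label{th:two}
Let $m=2$. Up to a twist and the exchange of $x_1$ and $x_2$, the irreducible
reflection representations are the hypergeometric ones, the monomial ones, and
those of types {\rm(a)}, {\rm(b)}, {\rm(c)}. For $p=2$ all are hypergeometric.
For $p=3$ all are hypergeometric or of type {\rm(a)}.
\end{theorem}
\begin{proof}
There are no critical sets for $m=2$. So $V$ is hypergeometric if $\f=0$ on
$\cN$; this covers $p=2$, where $\cN=\emptyset$. Otherwise $\l\ne1$ and
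$\Lambda$ contains some $(a,-b)$ with $a,b>0$ and $a+b<p$. After a twist,
$t^n=1$ for all $n\in\Lambda$. If $p=3$, then $t_1=t_2$, and $V$ is of type (a)
by \eqref{eq:axis}. If $\psi=0$, then $\Lambda\supset p\Z^2$ by Lemma
\ref{lem:window}, and $V$ is monomial.

Let $\psi\ne0$. Its support is stable under $\Lambda$. So by Lemma
\ref{lem:rows}, both $\Lambda$ and the support of $\f$ lie in $a\Z\times b\Z$.
Write $\f(ia,jb)=\vartheta(i+j)$, and define coprime $g,g'$ by
\eqref{eq:theta}. Then $g'(t_1^a)=0$ on $V=V_\f$, so they are non-constant. By
\eqref{eq:axis}, both $g(T^a)$ and $g(T^b)$ divide binomials. Hence $P=p/a$ and
$Q=p/b$ are integers with $1/P+1/Q<1$, and $g$ divides some $T^D-\mu$, where
$D=\gcd(P,Q)$. Thus $g/g'=(T^D-\mu)/f$ with $f(t_1^a)=0$. The formulas
\eqref{eq:u} and Lemma \ref{lem:window} therefore hold for $t_1^a$, with $D$ in
place of $p$.

We may assume that $P\ge Q$. Adding $\pm(a,-b)$, we see that $\psi(ia,0)=0$ for
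$|i|<P-1-P/Q$. Since $\psi\ne0$, there are fewer than $D$ such $i$. If $P=Q$,
their number is $2P-5$, so $P\le4$. If $P>Q\ge3$, their number is at least
$4P/3-3\ge P/2\ge D$, which is impossible. If $Q=2$, then $D=2$ and $P=4$. The
pairs $(P,Q)=(3,3)$ and $(4,2)$ give types (a) and (b). For $(4,4)$ we have
$(a,0)\notin\Lambda$, since $\psi\ne0$. So $\vartheta(\pm1)=0$, and $f$ is even
by \eqref{eq:u}. Then $\vartheta$ vanishes at odd integers, and we get
type (c).
\end{proof}

\begin{theorem}\label{th:bound}
Every irreducible reflection representation has rank at most $p^m$. The largest
rank of a non-hypergeometric one is
$$
p^m-p^{m-1}\quad(m\ge3),\qquad\quad p^2/p'\quad(m=2,\ p\ge3),
$$
where $p'$ is the least divisor of $p$ greater than $2$.
\end{theorem}
\begin{proof}
The first assertion holds because $V$ is a quotient of $A$. Let $m\ge3$ and let
$V$ be non-hypergeometric. If $\Lambda$ meets $\cN$, then some $t_k^a$ with
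$0<a<p$ is a multiple of a monomial in the other variables, and
$\dim V\le ap^{m-1}$. Otherwise $\f=0$ on $\cN$, and Proposition
\ref{prop:critical} gives an ideal $K_\g A$ of dimension $p^{m-1}$ which
annihilates $V$. This proves the bound. It is attained by type (e) with
$$g=\frac{T^p-2^p}{T-2},\qquad g'=\frac{T^p-1}{T-1}.$$
Indeed, the rank is $(p-1)p^{m-1}$, and $\f(1,1-p,0,\dots,0)=\vartheta(1)=1$,
so this representation is not hypergeometric.

Let $m=2$. A monomial representation has rank $[\Z^2:L]$. It is
non-hypergeometric exactly when $L$ meets $\cN$. Elements of $\cN$ have order at
least $p'$ modulo $p\Z^2$, and $(p/p',-p/p')\in\cN$ has order $p'$. So the
largest rank in this case is $p^2/p'$. Type (a) has rank at most $p^2/3$, and
types (b), (c) have rank at most $p^2/4$. These do not exceed $p^2/p'$.
\end{proof}

\section{A family of rank $p^3-p^2$ in three variables}\label{sec:three}
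Let $m=3$. Take $f_1,f_3$ as in \S\ref{sec:HG} and $\g,\delta\in\C^\times$. We
set
$$f_2(T)=T^pf_1(\g/T)/f_1(0),\qquad f_0(T)=\delta^pf_3(T/\delta),$$
and define a polynomial
\begin{equation}\label{eq:h}
h=(t_1t_2-\g)\,\frac{f_0(t_1t_2t_3)-f_0(\delta t_3)}{t_1t_2-\delta}.
\end{equation}
The kernel $K_\g$ of $t_1t_2-\g$ on $A_{\{1,2\}}$ has dimension $p$, and $\f_h$
vanishes on $K_\g A$.

\begin{lemma}\label{lem:unique}
Let $V$ be a reflection representation with $\f=0$ on $\cN$. Suppose that
$\{1,2\}$ is linked with $q_{\{1,2\}}=T-\g$, and that $\{1,3\}$ and $\{2,3\}$
are not linked. Then $\f=\f_h$ for some $\delta\ne\g$, and
$\l=(\delta/\g)^{p-1}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:critical}, $f_2$ is as above, and
$$f_{\{1,2\}}=(T-\g)(T^p-\delta^p)/(T-\delta)$$
with $\delta\ne\g$. Its constant term gives $\l$.

Put $y=t_1t_2$. The polynomial $h$ is a combination of $y^it_3^j$ with
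$0\le i\le j\le p$. Since $f_0(\delta t_3)=0$ in $A$, we may replace it in
\eqref{eq:h} by $(y/\delta)^pf_0(\delta t_3)$. Then $h$ becomes a combination
of $y^it_3^j$ with $0\le j\le i\le p$. By \eqref{eq:supp}, these two
expressions show that $\f_h=0$ on $\cN$.

In \eqref{eq:h}, the coefficient of $t_3^0$ is $0$ and that of $t_3^p$ is
$f_{\{1,2\}}(y)$. The coefficient of $y^p$ is $t_3^p$, and that of $y^0$ is
constant in $A_3$. Hence $\f_h$ and $\f$ agree on $A_{\{1,2\}}$, $A_{\{1,3\}}$
and $A_{\{2,3\}}$. By Lemma \ref{lem:linear}, $\f-\f_h=\f_{g(yt_3)}$ with
$\deg g<p$. This form vanishes on $K_\g A$, where $y=\g$. By non-degeneracy,
$g(\g t_3)=0$ in $A_3$. Thus $g=0$.
\end{proof}

\begin{theorem}\label{th:three}
For all $f_1,f_3,\g,\delta$, the operators $M_k=t_k$ and $M_0g=g-\f_h(g)$ define
a representation of $G$ on $A/K_\g A$. Its rank is $p^3-p^2$, and it is
irreducible for general parameters.
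\end{theorem}
\begin{proof}
The first assertion is a Zariski closed condition defined over $\Q$, and it is
stable under twists. So it suffices to treat one case in which $\g=1$ and the
other parameters are algebraically independent. Choose $\alpha$ and the
coefficients of $f_1,f_3$ algebraically independent, and let $\Bbbk$ be the
field they generate.

\smallskip\noindent\emph{Construction.}
Let $F$ be the hypergeometric representation in two variables for $f_1,f_2$,
with $(T-1)(T^p-\alpha^p)/(T-\alpha)$ in the role of $f_0$. Its reflection has
determinant $\alpha^{p-1}$. By \eqref{eq:weight}, $F=A_{\{1,2\}}/K_1$. By
Proposition \ref{prop:model}, $\tau$ is diagonalizable on $F$ with eigenvalues
$\alpha\w^i$ $(0<i<p)$, each of multiplicity $p$.

Pull $F$ back by $(x_1/Y,x_2/Y)$, and twist it by a power of $Y$ so that the
monodromy at $Y=0$ has eigenvalues $\w^i$ $(0<i<p)$. Denote the eigenspaces by
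$F_i$. Define $F'$ in the same way, with $f_3$ in place of $f_1$ and
$((-1)^px_3,1)$ in place of $(x_1,x_2)$. On the $Y$-line, $E=F\otimes F'$ is
singular at
$$0,\qquad Y_i=(z_1+\w^iz_2)^p,\qquad Y_i'=(1-\w^iz_3)^p\qquad(0\le i<p).$$
We have $Y_i=Y_j'$ for some $i,j$ exactly when $R(x)=0$. Let $\bar E$ be the
direct image of $E$ on $\C$. The spaces $H=H^1(\C,\bar E)$ form a local system
over the part of $X$ where the $2p+1$ points are distinct.

Let $x$ be close to a point of the torus where some of these points collide,
and let $\Delta$ be a union of small discs around the collisions. There is an
exact sequence
$$H^1(\C,\Delta;\bar E)\to H\to H^1(\Delta,\bar E)\to0 ,$$
and by excision the local monodromy is trivial on the first term. A disc with
two singular points, with monodromies $S$ and $S'$, contributes
$E/(E^S+E^{S'})$ to $H^1(\Delta,\bar E)$.

\smallskip\noindent\emph{Extension to $X$.}
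Within $X$ only two points collide in each disc, and they are of the following
two kinds or their primed analogues. A collision $Y_i=Y_j$ is a node for $F$.
The two reflections there have different mirrors, because the function $\f$ of
$F$ vanishes on $\cN$ and not at $0$. So the contribution is zero. At a
collision $Y_i=0$, the two monodromies of $F$ are, up to a twist, $M_0$ and
$M_k$ of another chart. By irreducibility, $\phi$ is non-zero on each $F_i$.
Hence $\phi\otimes1$ maps the space $\bigoplus F_i\otimes F'_{p-i}$ of
invariants at $0$ onto $F'$, and the contribution is again zero. Thus $H$
extends to a local system on $X$.

\smallskip\noindent\emph{The matrix $M_0$.}
At a general point of $R=0$, one difference $Y_i-Y_j'$ has a simple zero. The
contribution is one-dimensional and comes from the tensor product of the two
non-trivial eigenlines. As for the beta integral, the monodromy on it is the
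product $\alpha^{2p-2}$ of the two eigenvalues. So $M_0$ is a reflection with
$\l=\alpha^{2p-2}$. Let $V\subset H$ be generated by the image of $M_0-1$.

\smallskip\noindent\emph{The set $\{1,2\}$ is linked.}
At a general point of $P_{\{1,2\}}$, the points $0,Y_0,Y_0'$ lie in one disc,
and any other collision is a node. On that disc,
$$H^0=\bigoplus_i\ker(\phi|_{F_i})\otimes\ker(\phi'|_{F'_{p-i}})$$
has dimension $(p-1)^3$. The Euler characteristic is $(p-1)p^2-2p(p-1)$. So
$\dim H^1(\Delta,\bar E)=p-1$, and the $p$ local reflections fix a common
subspace of codimension $p-1$. If $\{1,2\}$ were not linked, their linear forms
would be independent, since $\l\ne1$. This is impossible.

\smallskip\noindent\emph{The matrices $M_k$.}
As $x_1\to0$, the $p$ points $Y_i$ gather in a disc $\Delta$. The common mirror
of their reflections in $F$ is stable under $M_1$. It has codimension $p$,
since $F$ is irreducible and $M_1$ has minimal polynomial $f_1$ on it. Hence
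$H^1(\Delta,\bar E)=0$. On $H^1(\C,\Delta;\bar E)$ the loop $\rho_1$ acts
through the coefficients. Thus $f_1(M_1)=0$ on $H$, and likewise
$f_2(M_2)=f_3(M_3)=0$. Now $V$ is defined over $\Bbbk$, and the $f_k$ are
irreducible over $\Bbbk$. So they are the minimal polynomials on $V$, and hence
they are the polynomials of Lemma \ref{lem:axis}.

\smallskip
No $M_k^p$ is scalar, so $\f=0$ on $\cN$ by Lemma \ref{lem:rows}. By Proposition
\ref{prop:critical} (3) and the choice of $f_1,f_3$, the sets $\{1,3\}$ and
$\{2,3\}$ are not linked, and $q_{\{1,2\}}=T-1$. Lemma \ref{lem:unique} gives
$\f=\f_h$ with $\delta^{p-1}=\alpha^{2p-2}$. So $\delta$ is transcendental over
the coefficients of $f_1,f_3$. Therefore $h$ is non-zero at the $p^3-p^2$
triples of roots with $\eta_1\eta_2\ne1$, and $V=V_\f=A/K_1A$.
\end{proof}

\section{Primitive representations}
An irreducible representation is \emph{primitive} if it is not a direct sum of
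two or more non-zero subspaces permuted by $G$. In the following four lemmas,
$m\ge3$ and $V$ is a primitive reflection representation of rank greater than
one.

\begin{lemma}\label{lem:prim}
The support of $\psi$ lies in no proper subgroup of $\Z^m$.
\end{lemma}
\begin{proof}
Otherwise $\f$ is also supported on a proper subgroup $L$. Indeed, if $\psi=0$
we take $L=\Lambda$. If $\psi\ne0$, a subgroup containing its support contains
$\Lambda$. Then $V=V_\f$ is graded by $\Z^m/L$, and $G$ permutes the components.
\end{proof}

\begin{lemma}\label{lem:noN}
In every chart, $\f=0$ on $\cN$.
\end{lemma}
\begin{proof}
Otherwise $p\ge3$, and we may take $\nu$ as in Lemma \ref{lem:rows}. By Lemmas
\ref{lem:rows} and \ref{lem:prim}, $(\nu_1,\nu_2)=(1,-1)$ and $pe_3\in\Lambda$.
So we may change $\nu_3$ modulo $p$. The same lemmas, for the indices $1$ and
$3$, show that $\nu_3\equiv0$ or $\pm1\pmod p$. After replacing $\nu$ by $-\nu$
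and exchanging $1$ and $2$ if necessary, $\nu_3\in\{0,1\}$.

Let $\psi(n)\ne0$ and $j=n_3-\nu_3n_1$. Translate $n$ by multiples of $\nu$ so
that $n_1=1$, and again so that $n_1=-1$. Since $\psi=0$ on $\cN+p\Z e_3$, we get
$$j+\nu_3\equiv0\text{ or }1,\qquad j-\nu_3\equiv0\text{ or }-1\pmod p.$$
Hence $j\equiv0\pmod p$, contrary to Lemma \ref{lem:prim}.
\end{proof}

For $I\subset[m]$ and $g\in A_I$, we write $g\sim0$ if $\f(gt^n)=0$ for all
monomials $t^n$ in the variables outside $I$. For $0<i<p$ put
$i^*=\max(i,p-i)$. If $i\ne p/2$, then the $t_k^j$ with $|j|<i^*$ span $A_k$.

\begin{lemma}\label{lem:pair}
Let $I=\{1,2\}$ be linked, and twist $V$ so that a given root of $q_I$ is $1$.
Put $s=t_2^{-1}$. Then for $0<i<p$,
\begin{equation}\label{eq:pair}
u_{1i}(t_1)+u_{1i}(s)+d_{1i}\sim0,\qquad
\sum_{a=1}^{p-1}t_1^as^{p-a}-d_{1p}\sim0 .
\end{equation}
For a monomial $t^n$ in $t_3,\dots,t_m$, we have
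\begin{equation}\label{eq:cross}
\begin{aligned}
\f(u_{1i}(t_1)t^n)&=0\quad\text{if }-i^*<n_k<0\text{ for some }k,\\
\f(u'_{1i}(t_1)t^n)&=0\quad\text{if }0<n_k<i^*\text{ for some }k.
\end{aligned}
\end{equation}
If $p=2$, then $e_1-e_2\in\Lambda$.
\end{lemma}
\begin{proof}
We have $f_1(t_1)=f_1(s)=0$ in $A_I$. So $K_1$ contains the Laurent polynomials
$$\frac{t_1^{i+1-p}f_1(t_1)-s^{i+1-p}f_1(s)}{t_1-s}\qquad(0<i\le p),$$
and these annihilate $V$. Expand them and discard the monomials
$(t_1^as^b)^{\pm1}$ with $a,b>0$ and $a+b<p$, whose exponents lie in $\cN$. What
remains is \eqref{eq:pair}. For $p=2$ nothing is discarded, and $t_1s=d_{12}$
on $V$.

The exponents of $t_1$ in $u_{1i}(t_1)$ lie in $[1,i]$. We also have
$u_{1i}(t_1)\sim-u'_{1i}(s)$, where the exponents of $t_2$ lie in $[1,p-i]$.
Since $\f=0$ on $\cN$, this gives the first line of \eqref{eq:cross}. The
second follows in the same way from $u'_{1i}(t_1)\sim-u_{1i}(s)$.
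\end{proof}

Note that \eqref{eq:cross} is unaffected by twists.

\begin{lemma}\label{lem:size}
Let $p\ge3$ and let $I\subset[m]$ be critical. Then $|I|=2$, and
$f_k(\w^2T)\ne f_k(T)$ for $k\in I$.
\end{lemma}
\begin{proof}
Let $1,2\in I$. We show that otherwise $\f$ is supported on the subgroup
$2(n_1-n_2)\equiv0\pmod p$, contrary to Lemma \ref{lem:prim}.

Suppose that $|I|\ge3$. By Proposition \ref{prop:critical}, after a twist we
have $t_k^p=1$ for $k\in I$, and $\sum_{j=0}^{p-1}t_I^j=0$ on $V$. A monomial in
$A_I$ whose exponents have two different non-zero residues modulo $p$ is
$\sim0$. So it remains to show that $t_J^i\sim0$ for
$\emptyset\ne J\subsetneq I$ and $0<i<p$, $i\ne p/2$. Multiplying
$\sum t_I^j=0$ by $t_J^i$, we get $t_J^i\sim-t_{I-J}^{p-i}$. Hence
$\f(t_J^it^n)=0$ for every monomial $t^n$ outside $I$ with some $0<|n_k|<i^*$.
Also $\f(t_J^i)=\f_{h_J}(t_J^i)=0$. Thus $t_J^i\sim0$.

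Suppose that $I=\{1,2\}$ and $f_1(\w^2T)=f_1(T)$. For $0<i<p$, $i\ne p/2$, we
have $d_{1i}=0$. So \eqref{eq:u}, \eqref{eq:cross} and \eqref{eq:pair} give
$u_{1i}(t_1)\sim0$ and $u_{1i}(s)\sim0$. By the proof of Lemma
\ref{lem:linear}, $A_I$ is spanned by $1$, $u_{1i}(t_1)$, $u_{1i}(s)$,
$t_1^is^{p-i}$ $(0<i<p)$ and the monomials with exponents in $\cN$. These are
eigenvectors of the automorphism $(t_1,s)\mapsto(\w^2t_1,\w^2s)$, and those with
eigenvalue different from $1$ are $\sim0$. So $\f$ is invariant under this
automorphism, as required.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $p,m\ge2$, and let $V$ be a primitive irreducible representation of
$\pi_1(X)$ in which $\rho_0$ acts as a reflection. Up to a twist and a
permutation of the variables, one of the following holds.
\begin{enumerate}
\item $V$ is hypergeometric.
\item $V$ has rank one and is given by a power of $R(x)$.
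\item $(p,m)=(3,2)$ and $V$ is of type {\rm(a)}.
\item $(p,m)=(2,3)$ and $V$ is of type {\rm(d)}.
\item $m=3$ and $V=V_{\f_h}$ with $h$ as in \eqref{eq:h}.
\end{enumerate}
Conversely, general members of the families {\rm(3)}, {\rm(4)}, {\rm(5)} are
primitive and not hypergeometric. Their ranks are $3$, $2$ and $p^3-p^2$.
\end{theorem}
\begin{proof}
For $m=2$ the list follows from Theorem \ref{th:two}, since primitivity forces
$L=\Z^2$. Let $m\ge3$, and suppose that neither (1) nor (2) holds. By Lemma
\ref{lem:noN} and Proposition \ref{prop:critical}, there is a critical set
$I\subset[m]$. We may assume that $I=\{1,\dots,|I|\}$.

\smallskip\noindent\emph{The case $m\ge4$, $p=2$.}
By Fact \ref{fact:pi1} (2) and Lemma \ref{lem:window}, $\psi(n)=0$ whenever
$1,0,-1$ all occur among the entries of $n$.

If $|I|\ge3$, then Proposition \ref{prop:critical} shows that $\Lambda$ contains
$2e_k$ $(k\in I)$ and $\sum_{k\in I}e_k$. If $n_1-n_2$ is odd, a translation by
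$\Lambda$ makes $\{n_1,n_2,n_3\}=\{1,0,-1\}$. So $\psi(n)=0$, contrary to Lemma
\ref{lem:prim}.

If $|I|=2$, then $e_1-e_2\in\Lambda$. So $\psi(e_3)=\psi(e_4)=0$, and
$2e_3,2e_4\in\Lambda$ by Lemma \ref{lem:window}. If $n_3-n_4$ is odd, a
translation makes $n_1=1$ and $\{n_3,n_4\}=\{0,-1\}$. This again contradicts
Lemma \ref{lem:prim}.

\smallskip\noindent\emph{The case $m\ge4$, $p\ge3$.}
The complement of $I$ in $\{0,\dots,m\}$ is linked, so it contains another
critical set. By Lemma \ref{lem:size} in suitable charts, both sets have two
elements. Since $m+1\ge5$, we may choose a chart in which they are $\{1,2\}$ and
$\{3,4\}$. By the same lemma, $d_{3i}\ne0$ for some $0<i<p$ with $i\ne p/2$.

Let $\g$ be a root of $q=q_{\{1,2\}}$, twist so that $\g=1$, and write
$f=f_{\{1,2\}}=\sum c_aT^{p-a}$. By \eqref{eq:coef},
$\f(t_1^at_2^{a-p})=-c_ad_{1p}$ for $0<a<p$. By \eqref{eq:cross} for the set
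$\{3,4\}$,
$$
\f\big(u_{3i}(t_3)\,t_1^at_2^{a-p}\big)=
\begin{cases}d_{3i}c_ad_{1p}&(0<a<i^*),\\ 0&(i^*\le a<p).\end{cases}
$$
Pair the second relation in \eqref{eq:pair} with $u_{3i}(t_3)$ and use
\eqref{eq:u}. We get
$$d_{3i}d_{1p}(c_0+c_1+\dots+c_{i^*-1})=0.$$
So the coefficient of $T^{p-i^*}$ in $f/(T-\g)$ vanishes. This statement is
unaffected by twists, and it holds for every root $\g$ of $q$.

Since $q$ has no multiple root, the polynomials $f/(T-\g)$ span the multiples of
$f/q=\gcd(f,T^p-c)$ of degree less than $p$. These form a non-zero ideal of
$\C[T]/(T^p-c)$. Multiplication by $T$ permutes the coefficients cyclically up
to non-zero factors. So no coefficient vanishes on the whole ideal, and we have
a contradiction.

\smallskip\noindent\emph{The case $m=3$.}
Here $I=\{1,2\}$. If $p=2$ and a second two-element subset of $[3]$ is linked,
then $t_1=t_2=t_3$ after a twist, by Lemma \ref{lem:pair}. Then $V$ is of type
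(d) by \eqref{eq:axis}.

Let $p\ge3$. By \eqref{eq:coef}, for $0<i<p$ the coefficient of $T^{p-i}$ in
$f_{\{1,3\}}$ is a non-zero multiple of $\f(u_{1i}(t_1)t_3^{i-p})$, and also of
$\f(u'_{1i}(t_1)t_3^i)$. By \eqref{eq:cross} it vanishes for $i\ne p/2$. If
$\{1,3\}$ were linked, the roots of $q_{\{1,3\}}$ would be stable under $\w^2$.
Proposition \ref{prop:critical} (3) would then give $f_1(\w^2T)=f_1(T)$,
contrary to Lemma \ref{lem:size}. The same applies to $\{2,3\}$.

Thus for every $p$ we may assume that $\{1,3\}$ and $\{2,3\}$ are not linked.
Suppose that $q_I$ has two roots, with ratio $\zeta\ne1$. Then $\zeta^p=1$, and
$f_1,f_2$ are invariant under $T\mapsto\zeta T$. The form
$n\mapsto(\zeta^{n_1-n_2}-1)\f(n)$ therefore satisfies the assumptions of Lemma
\ref{lem:linear}. It vanishes at the points $(j,j-p,j-p)$, so it is zero by
\eqref{eq:coef}. This contradicts Lemma \ref{lem:prim}. Hence $q_I=T-\g$, and
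Lemma \ref{lem:unique} gives (5).

\smallskip\noindent\emph{The converse.}
The representations exist by \S5 and Theorem \ref{th:three}. A general member
has $\l\ne\pm1$ and $\f(e_k)\ne0$ for all $k$. Suppose that $G$ permutes the
summands of a decomposition. A reflection which moves a summand has determinant
$-1$, so $M_0$ preserves every summand. Then $v$ lies in one of them and $\phi$
vanishes on the others. Since $\f(e_k)\ne0$, every $M_k$ preserves that summand,
so it is $V$. Finally, these members are not hypergeometric, because
$\f(1,-1)\ne0$ in case (3) and $\f(1,1-p,0)\ne0$ in cases (4) and (5).
\end{proof}

\begin{thebibliography}{KMOT2}
\bibitem[BH]{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric
function ${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.

\bibitem[HK]{HK} Y. Haraoka and T. Kikukawa, Rigidity of monodromies for
Appell's hypergeometric functions, \emph{Opuscula Math.} \textbf{35} (2015),
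567--594.

\bibitem[HU]{HU} Y. Haraoka and Y. Ueno, Rigidity for Appell's hypergeometric
series $F_4$, \emph{Funkcial. Ekvac.} \textbf{51} (2008), 149--164.

\bibitem[KMO1]{KMO1} J. Kaneko, K. Matsumoto and K. Ohara, A system of
hypergeometric differential equations in two variables of rank $9$,
arXiv:1608.02667.

\bibitem[KMO2]{KMO2} J. Kaneko, K. Matsumoto and K. Ohara, The structure of a
local system associated with a hypergeometric system of rank $9$,
\emph{Internat. J. Math.} \textbf{31} (2020).

\bibitem[KMOT1]{KMOT1} J. Kaneko, K. Matsumoto, K. Ohara and T. Terasoma, A
system of hypergeometric differential equations in $m$ variables of rank $p^m$,
arXiv:2404.00295.

\bibitem[KMOT2]{KMOT2} J. Kaneko, K. Matsumoto, K. Ohara and T. Terasoma, The
monodromy representation of a hypergeometric system in $m$ variables of rank
$p^m$, arXiv:2508.18769.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{Systems of microdifferential equations},
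Progress in Mathematics 34, Birkh\"auser, 1983.

\bibitem[Kat]{Kat} M. Kato, The Riemann problem for Appell's $F_4$,
\emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} \textbf{47} (1993).

\bibitem[Kz]{Kz} N. M. Katz, \emph{Rigid local systems}, Annals of Mathematics
Studies 139, Princeton University Press, 1996.

\bibitem[LS]{LS} F. Loeser and C. Sabbah, Caract\'erisation des
$\mathcal D$-modules hyperg\'eom\'etriques irr\'eductibles sur le tore,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{312} (1991), 735--738; II,
ibid. \textbf{315} (1992), 1263--1264.

\bibitem[M]{M} K. Matsumoto, Monodromy representations of hypergeometric systems
with respect to fundamental series solutions, arXiv:1502.01826.

\bibitem[T]{T} T. Terasoma, Fundamental group of non-singular locus of
Lauricella's $F_C$, arXiv:1803.06609.
\end{thebibliography}

\end{document}
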